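\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{\textbf{Reconstruction of Hyperbolic Special Groups from the Division Rings of Fractions of Their Group Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

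\begin{abstract}
Let $k$ be a field of characteristic zero. Let $G$ be a hyperbolic special group or, more generally, a finitely generated subgroup of a right-angled Artin group such that $G$ does not contain $\Z^2$. We prove that the Linnell division ring of fractions $D_k(G)$ of $k[G]$ determines $G$ among all groups:
\[
D_k(H)\cong_k D_k(G)\quad\Longrightarrow\quad H\cong G .
\]
The same holds for the Torelli groups of closed surfaces of genus at least $4$ and of free groups of rank at least $4$. Two of the main steps apply to every finitely generated residually torsion-free nilpotent group. First, an isomorphism of division rings induces an isomorphism of groups by taking lowest terms, unless the division ring is \emph{ruled}, meaning that it is the ring of fractions of a differential polynomial ring. Second, the division ring detects the Grushko decomposition of the group. For subgroups of right-angled Artin groups we then degenerate a ruling along a tower of finite-index subgroups until it becomes a derivation of a group algebra, and show that no such derivation exists in the one-ended hyperbolic case.
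\end{abstract}

\section{Introduction}

The group algebra of an orderable group has only trivial units, so it determines the group. Once all nonzero elements are inverted, this argument is lost, and it becomes a serious problem to decide whether the group can still be recovered. Farkas, Schofield, Snider and Stafford \cite{FSSS} showed that it can for finitely generated torsion-free nilpotent groups, although it cannot for torsion-free supersolvable groups. Lin and Wang \cite{LinWang} removed finite generation in characteristic zero and reached all torsion-free hypercentral groups. In these results the group algebra is an Ore domain.

Beyond the Ore case there is still a canonical ring of fractions. A \emph{Linnell division ring} of $k[H]$ is a division ring containing and generated by $k[H]$ with the following property: for each subgroup $S\le H$, elements of distinct cosets $Sh$ are left linearly independent over the division subring generated by $k[S]$. For $k\subseteq\mathbb C$, the division closure of $k[H]$ in the algebra of affiliated operators \cite{Linnell} is of this kind whenever it is a division ring. For a bi-ordered group $G$, the division ring $D_k(G)$ generated by $k[G]$ in the Malcev--Neumann ring $k((G))$ \cite{Neumann} is a Linnell division ring. By Hughes' theorem \cite{Hughes} it is the only one, up to an isomorphism fixing $k[G]$. These rings are now a basic tool in the study of $L^2$-invariants and fibering \cite{Kielak,Jaikin}.

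Lin and Wang \cite[Section 13]{LinWang} ask how much of a free group, a surface group, or a general residually torsion-free nilpotent group is remembered by $D_k(G)$. It is known that free groups of different finite ranks have different division rings \cite{Schofield}. The method used for nilpotent groups does not carry over. It shows that the lowest-term map is injective because a kernel would meet the center, whereas the groups now in question usually have no center. The map can indeed have a kernel: for a free generator $x>1$, the substitution $x\mapsto1+x$ is an automorphism of the division ring of a free group.

We settle the question for a class that contains all hyperbolic special groups. Call a group \emph{residually right-angled} if its homomorphisms to finitely generated right-angled Artin groups separate its elements. Such a group is residually torsion-free nilpotent \cite{DuchampKrob}. Throughout, $k$ has characteristic zero.

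\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated residually right-angled group with no subgroup isomorphic to $\Z^2$, and let $H$ be any group. If a Linnell division ring of $k[H]$ is isomorphic to $D_k(G)$ as a $k$-algebra, then $H\cong G$.
\end{theorem}

For $k=\Q$ a ring isomorphism suffices. Finitely generated special groups embed in right-angled Artin groups \cite{HaglundWise}, so the theorem covers every hyperbolic special group. It also covers every hyperbolic limit group. By Agol's theorem \cite{Agol13}, it applies to a finite-index subgroup of every cocompactly cubulated hyperbolic group, in particular of every closed hyperbolic $3$-manifold group. Section \ref{sec:ext} extends it to many groups containing $\Z^2$, including Torelli groups.

The proof rests on three results of independent interest. Let $\cN$ denote the class of finitely generated residually torsion-free nilpotent groups. Call a division $k$-algebra \emph{ruled} if it is the ring of fractions of a differential polynomial ring $D_0[s;\delta]$ over a division $k$-algebra $D_0$.

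\begin{theorem}[see Theorem \ref{thm:nonruled}]\label{thm:A}
Let $G,H\in\cN$. If $D_k(G)$ is not ruled, then every $k$-isomorphism $D_k(H)\to D_k(G)$ induces, by taking lowest terms, an isomorphism $H\to G$.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:root} and Corollary \ref{cor:root}]\label{thm:B}
Let $G$ be finitely generated and residually right-angled. If $D_k(G)$ is ruled, then $G$ has a subgroup $C\times\Z$ such that the Schreier graph of $C\backslash G$ has more than one end.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:kurosh}]\label{thm:C}
Let $G,H\in\cN$ and $D_k(G)=D_k(H)$. Then the Grushko decompositions of $G$ and $H$ have the same number of cyclic factors, and their one-ended factors can be matched so that matched factors generate conjugate division subrings.
\end{theorem}

Sections 2 and 3 collect facts about rational series and show that $H$ automatically lies in $\cN$. Sections 4 and 5 prove Theorem \ref{thm:A}. Characters of the central factors of $H$ act on the division ring essentially as derivations, and if one of them has a pole with respect to the ordering of $G$, its polar part is a ruling. The statement is analogous to the theorem of Matsusaka and Mumford \cite{MM} on specializing isomorphisms of non-ruled varieties. The use of initial forms of locally nilpotent derivations follows Makar-Limanov \cite{ML}.

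Sections 6 and 7 prove Theorem \ref{thm:B}. A derivation may have poles of unbounded order along a nonabelian quotient of $G$, so we take initial forms only along abelian quotients of smaller and smaller finite-index subgroups. Towers of this kind come from the work of Agol \cite{Agol08}, Kielak \cite{Kielak}, and Okun and Schreve \cite{OS} on fibering. Here each subgroup must contain the degree of the current derivation, which calls for a new separation property of right-angled Artin groups. Section 8 proves Theorem \ref{thm:C}, by an algebraic version of the intertwining arguments used for free products of von Neumann algebras \cite{Ozawa,IPP,Peterson}. Section 9 deduces Theorem \ref{thm:main}, Section 10 gives the extensions, and Section 11 lists what remains open.

\section{Initial Forms and the Complexity of Rational Series}\label{sec:ini}

This section fixes notation and proves that repeatedly taking initial forms of a rational series is a terminating process.

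(Conventions.) Algebra maps and derivations are $k$-linear. A \emph{monomial} is a scalar multiple of a group element, with $0$ allowed. For a finitely generated group $G$, put $G_1=G$ and let $G_{j+1}/[G,G_j]$ be the torsion subgroup of $G_j/[G,G_j]$. Each $G_j/G_{j+1}$ is free abelian of finite rank and central in $G/G_{j+1}$. Homomorphisms respect this series, and $G\in\cN$ exactly when $\bigcap G_j=1$.

Let $G\in\cN$. Order each $G_j/G_{j+1}$ and give $G$ the resulting lexicographic bi-ordering, in which every $G_j$ is convex. Write $K=k((G))$ and $D=D_k(G)$. For $S\le G$, let $D(S)\subseteq k((S))$ be the division ring generated by $k[S]$. Let $\nu:K^\times\to G$ be the homomorphism sending a series to the least element of its support, and let $\tau(a)$ be the coefficient of $1$ in $a$. Then $\tau(ab)=\tau(ba)$. All valuations take the value $\infty$ at $0$.

Suppose $N\triangleleft S\le G$, where $\Gamma=S/N$ is a finitely generated torsion-free nilpotent group with any bi-ordering. The Linnell property gives a crossed product
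\[
R=\bigoplus_{\gamma\in\Gamma}R_\gamma\subseteq D(S),\qquad R_{gN}=D(N)g .
\]
It is a Noetherian domain with ring of fractions $D(S)$. Hence $D(S)$ embeds in the Malcev--Neumann ring of this crossed product, and each $a\in D(S)$ has \emph{components} $a_\gamma\in R_\gamma$. For $a\ne0$, let $v(a)$ be the least $\gamma$ with $a_\gamma\ne0$, and call $\ini(a)=a_{v(a)}$ the \emph{initial form}. Both maps are multiplicative. They are compatible with replacing $S$ by a subgroup containing $N$.

For $S=G$ and $N=G_j$, with the induced ordering, we write $R^{(j)}$, $v_j$ and $\ini_j$. Then $v_j(a)=\nu(a)G_j$, and $\ini_j(a)$ is the part of the series $a$ supported on $\nu(a)G_j$. This is clear on $R^{(j)}$ and extends by multiplicativity. In particular, $\ini_j(a)$ is the lowest monomial of $a$ for all large $j$.

We use a variant of Hughes' complexity \cite{Hughes,DHS}. Give each rational expression over $k[S]$ an ordinal weight. The weight of $0$ is $0$ and that of a nonzero monomial is $1$. Sums and products receive the natural sum $\oplus$ and natural product $\otimes$ of the weights. The inverse of an expression of weight $\beta$ with nonzero value has weight $\omega^{\omega^\beta}$. Recall that the ordinals below $\omega^{\omega^\beta}$ are closed under $\oplus$ and $\otimes$. For $a\in D(S)$, let $\|a\|_S$ be the least weight of an expression for $a$. For a homogeneous element $eg\in D(N)g$, put $\|eg\|_N=\|e\|_N$. This is well defined and invariant under conjugation by $S$.

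\begin{lemma}\label{lem:complexity}
For $a\in D(S)$ and finite $J\subseteq\Gamma$, we have $\bigoplus_{\gamma\in J}\|a_\gamma\|_N\le\|a\|_S$.
\end{lemma}

\begin{proof}
We show by induction on expressions that the left side is at most the weight of any expression for $a$. Monomials and sums are immediate. A component of $ab$ is a finite sum of products $a_\gamma b_\delta$, and different components use different pairs $(\gamma,\delta)$. So products follow from distributivity.

Let $a\ne0$ have an expression of weight $\beta$. If $a$ is homogeneous, then so is $a^{-1}$, and $\|a^{-1}\|_N\le\omega^{\omega^\beta}$. Otherwise $a$ has two nonzero components, so $\|a_\gamma\|_N<\beta$ for all $\gamma$. By the geometric series, each component of $a^{-1}$ is a finite sum of products of components of $a$ and of $\pm\ini(a)^{-1}$. All these factors have complexity below $\omega^{\omega^\beta}$, which gives the bound.
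\end{proof}

\begin{corollary}\label{cor:dcc}
Let $G\ge S_0\triangleright S_1\triangleright\cdots$, with each $S_i/S_{i+1}$ a finitely generated ordered abelian group. Let $e_i\in D(S_i)^\times$ satisfy $\ini(e_i)\in e_{i+1}S_i$. Then $\ini(e_i)=e_i$ for all large $i$.
\end{corollary}

\begin{proof}
The ordinals $\|e_i\|_{S_i}$ do not increase, and they decrease whenever $\ini(e_i)\neq e_i$.
\end{proof}

\section{Specialization to Nilpotent Quotients}

Following Eizenbud and Lichtman \cite{EL}, we specialize finitely many elements of $D$ at a time to $D(G/G_j)$. This reduces Theorem \ref{thm:main} to the case $H\in\cN$ and gives a linear disjointness lemma for Section \ref{sec:kurosh}.

Let $K_j\subseteq K$ be the subring of series whose support meets each coset of $G_j$ in a finite set. Then $K_j\subseteq K_{j+1}$, and summing over cosets is a ring homomorphism $\pi_j:K_j\to k((G/G_j))$.

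\begin{lemma}\label{lem:special}
Let $a\in D^\times$. For all large $j$, the element $a$ is a unit of $K_j$, its image $\pi_j(a)$ lies in $D(G/G_j)$, and the support of $\pi_j(a)$ has least element $\nu(a)G_j$.
\end{lemma}

\begin{proof}
Write a nonzero $a\in\bigcup K_j$ as $\lambda g(1-\epsilon)$ with $\nu(\epsilon)>1$. For large $j$, the support of $\epsilon$ maps to a well-ordered set of elements $>1$ of $G/G_j$. By Neumann's lemma \cite{Neumann}, each element of $G/G_j$ is a product of members of this set in only finitely many ways. Thus $\sum\epsilon^n\in K_j$. This proves the first and third assertions for such $a$. Consequently the $a\in\bigcup K_j$ with $\pi_j(a)\in D(G/G_j)$ for all large $j$ form a division ring. It contains $k[G]$, hence $D$.
\end{proof}

The valuation in the next proof is of the type studied by Lichtman \cite{Lichtman}.

\begin{proposition}\label{prop:H}
If $G\in\cN$ and $D_k(G)$ is a Linnell division ring of $k[H]$, then $H\in\cN$.
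\end{proposition}

\begin{proof}
The generators of $G$ lie in the division ring generated by $k[H_0]$ for some finitely generated $H_0\le H$. That ring is then $D$, so the Linnell property forces $H_0=H$.

Let $1\ne h\in H$, so that $h\notin k$. Apply Lemma \ref{lem:special} to the generators of $H$ and to $h-\tau(h)$. For large $j$ we obtain a homomorphism $H\to D(G/G_j)^\times/k^\times$ that does not kill $h$. It therefore suffices to show that $D^\times/k^\times$ is residually torsion-free nilpotent when $G$ is nilpotent.

In that case let $\mathfrak g$ be the Malcev Lie algebra of $G$ over $k$. Then $k[G]$ embeds in the completion of $U(\mathfrak g)$ at its augmentation ideal \cite{Jennings}, \cite[Appendix A]{Quillen}. Choose a basis $e_1,\dots,e_n$ adapted to the lower central series of $\mathfrak g$, and give weight $2j-1$ to the vectors of the $j$th layer. A bracket of basis vectors has weight strictly greater than the sum of their weights. By the Poincar\'e--Birkhoff--Witt theorem, the weight filtration of $U(\mathfrak g)$ has the commutative graded ring $k[e_1,\dots,e_n]$, and it defines the same completion. We obtain a valuation on $k[G]$. It extends to a valuation $w:D^\times\to\Z$ on the Ore ring of fractions, whose graded ring embeds in the field $k(e_1,\dots,e_n)$.

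For $m\ge1$ let $U_m=\{1+\epsilon:w(\epsilon)\ge m\}$. Commutativity of the graded ring gives $[D^\times,U_m]\le U_{m+1}$. Each $U_m/U_{m+1}$ is a $k$-vector space, and $D^\times/k^\times U_1$ embeds in the torsion-free group $k(e_1,\dots,e_n)^\times/k^\times$. Hence each $D^\times/k^\times U_m$ is torsion-free nilpotent. Finally, $\bigcap k^\times U_m=k^\times$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $1\ne g\in G$. If $y_1,\dots,y_n\in D$ are right linearly independent over $k(g)$, then they are right linearly independent in $K$ over $k((\langle g\rangle))$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is nilpotent. Multiplying on the left by a common denominator, we may assume $y_i\in k[G]$. Write $y_i=\sum_t t\,p_{ti}$, where $t$ runs over representatives of $G/\langle g\rangle$ and $p_{ti}\in k[g^{\pm1}]$. Over either field, independence means that the matrix $(p_{ti})$ has rank $n$.

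In general, take $j$ so large that $g\notin G_j$ and Lemma \ref{lem:special} applies to the $y_i$. Then $\pi_j$ embeds $k((\langle g\rangle))$. The spaces $\{\lambda\in k(g)^n:\pi_j(\sum y_i\lambda_i)=0\}$ decrease with $j$ and have zero intersection, so one of them is zero. For that $j$, the nilpotent case shows that the $\pi_j(y_i)$ are independent over $k((\langle g\rangle))$. Hence so are the $y_i$.
\end{proof}

\section{Rulings and Their Initial Forms}

Here we describe ruled division rings by means of derivations, and show that the initial form of a suitable derivation is again a derivation of this kind.

For a derivation $\partial$ of a division algebra, let $\Nil(\partial)$ be the subring of elements killed by a power of $\partial$, and put $\ell(a)=\partial(a)a^{-1}$. We call $\partial$ a \emph{ruling} if $\partial\ne0$ and $\Nil(\partial)$ generates the division algebra.

\begin{lemma}\label{lem:ruling}
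A division algebra $E$ is ruled if and only if it has a ruling. If $\partial$ is a ruling, then every element of $E$ has the form $ab^{-1}$ with $a,b\in\Nil(\partial)$. Moreover, there is a homomorphism $\deg:E^\times\to\Z$ vanishing on the nonzero elements of $\ker\partial$ such that, with $\deg0=-\infty$,
\[
\deg(a+b)\le\max(\deg a,\deg b),\qquad \deg\ell(a)\le-1 .
\]
\end{lemma}

\begin{proof}
On $D_0[s;\delta]$, differentiation with respect to $s$ extends to a ruling. Conversely, given a ruling, choose $a$ with $\partial a\ne0=\partial^2a$. Put $s=(\partial a)^{-1}a$ and $D_0=\ker\partial$. Then $\partial s=1$ and $[s,D_0]\subseteq D_0$. Induction on the order of nilpotence gives $\Nil(\partial)=\bigoplus_{i\geq0} D_0s^i=D_0[s;\delta]$, where $\delta=[s,\cdot]$. This is an Ore domain, so $E$ is its ring of fractions. Let $\deg$ extend the degree in $s$. The derivation lowers degrees on $D_0[s;\delta]$, and hence on $E$ by the quotient rule.
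\end{proof}

Fix $N\triangleleft S$, $\Gamma$, $R$ and $v$ as in Section \ref{sec:ini}. Let $N\le N'\triangleleft S$ and $T=\bigcup_{g\in S}D(N')g$. A \emph{near-derivation} of $T$ is a map $\partial$ that acts $k$-linearly on each $D(N')g$, is a derivation on $D(N')$, and satisfies
\[
\partial(ab)-\partial(a)b-a\partial(b)\in k\,ab\qquad(a,b\in T).
\]
For $N'=S$ this is just a derivation of $D(S)$. Again writing $\ell(a)=\partial(a)a^{-1}$, we have
\begin{equation}\label{eq:cocycle}
\ell(ab)=\ell(a)+a\ell(b)a^{-1}+c(a,b),\qquad c(a,b)\in k .
\end{equation}

\begin{lemma}\label{lem:initial}
Let $\partial$ be a near-derivation of $T$. Let $z$ be a central element of $\Gamma$ such that $v(\ell(x))\ge z$ for all $x$ in a generating set of $S$.
\begin{enumerate}
\item[(i)] If $N'=S$ or $z\le1$, then $v(\partial a)\ge z\,v(a)$ for all $a\in T$.
\item[(ii)] If $N'=S$ or $z<1$, there is a derivation $\bar\partial$ of $D(S)$ with $\bar\partial(a_\gamma)=(\partial a)_{z\gamma}$ whenever $a\in T$ and $v(a)\ge\gamma$. In particular $\bar\partial R_\gamma\subseteq R_{z\gamma}$, and
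\begin{equation}\label{eq:log}
\bar\partial(\ini a)\,(\ini a)^{-1}=\ell(a)_z\qquad(0\ne a\in T).
\end{equation}
\item[(iii)] Suppose also that $v(\ell(x))=z$ for some $x\in S$. Then $\bar\partial$ is a ruling in each of two cases: when $N'=S$ and $\partial$ is a ruling; and when $z<1$ and every element of $T$ is a quotient $ab^{-1}$ of elements of $T$ lying in finite-dimensional $\partial$-stable spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $z$ is central, the additive group $\cO=\{a:v(a)\ge z\}$ is invariant under conjugation. By hypothesis it contains all $c(a,b)$. By \eqref{eq:cocycle}, the nonzero $a\in T$ with $\ell(a)\in\cO$ form a group $\mathcal G$, which contains $S$. As $v$ is trivial on $D(N)^\times$, the set $\{a\in D(N):\partial a\in\cO\}$ is a division ring containing $k[N]$. Hence $\mathcal G$ contains all nonzero homogeneous elements of $R$. By additivity it contains all nonzero elements of $R\cap T$. Every nonzero element of $T$ is a quotient of two of these.

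(ii) Define $\bar\partial a=(\partial a)_{z\gamma}$ for $a\in R_\gamma$. The Leibniz rule holds on homogeneous elements, because $z$ is central and the error term $c(a,b)ab$ is zero or has the wrong degree. So $\bar\partial$ is a derivation of $R$, and it extends to the ring of fractions. Applying (i) to $a-a_\gamma$ gives the general formula. Equation \eqref{eq:log} follows from $\partial a=\ell(a)a$.

(iii) We have $\bar\partial\ne0$ by \eqref{eq:log}. By (ii),
\[
\bar\partial^{\,n}(\ini a)=(\partial^na)_{z^nv(a)},\qquad v(\partial^na)\ge z^nv(a).
\]
Thus $\ini a\in\Nil(\bar\partial)$ if $a\in\Nil(\partial)$. The same is true if $z<1$ and $a$ lies in a finite-dimensional $\partial$-stable space, since $v$ takes finitely many values on such a space. In both cases every homogeneous element of $R$ is a quotient of elements of $\Nil(\bar\partial)$.
\end{proof}

\begin{lemma}\label{lem:restrict}
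Let $\partial$ be a ruling of $D(S)$ with $\partial R_\gamma\subseteq R_{z\gamma}$ for all $\gamma$, where $z$ is central. Let $N\le S'\le S$ with $z\in S'/N$. Then $\partial$ restricts to a ruling of $D(S')$. Every nonzero homogeneous $w\in R$ factors as $w=w'w_0$ with $w'\in D(S')$ and $\partial w_0=0$, so that $\ell(w)=\ell(w')$.
\end{lemma}

\begin{proof}
Write $w=ab^{-1}$ with $a,b\in\Nil(\partial)$. Here $\bar\partial=\partial$, so on passing to initial forms we may take $a$ and $b$ homogeneous. Let $a_0$ and $b_0$ be their last nonzero derivatives, and put
\[
w_0=a_0b_0^{-1},\qquad w'=(aa_0^{-1})\,(a_0b_0^{-1}ba_0^{-1})^{-1}.
\]
Then $w=w'w_0$ and $\partial w_0=0$. Both bracketed factors lie in $\Nil(\partial)$ and have degrees in $\langle z\rangle$, so they lie in $D(S')$.

Clearly $\partial$ preserves $D(S')$. The restriction is nonzero, since $\partial w\ne0$ implies $\partial w'\ne0$. If $w\in D(S')$, then also $w_0\in D(S')$. Hence $\Nil(\partial)\cap D(S')$ generates $D(S')$.
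\end{proof}

\section{Reconstruction in the Non-Ruled Case}

We now prove Theorem \ref{thm:A} by making the isomorphism homogeneous for one nilpotent quotient after another. The following lemma supplies the inductive step.

\begin{lemma}\label{lem:nopole}
Let $G,H\in\cN$, and suppose $D=D(G)=D(H)$ is not ruled. Suppose that $D(G_j)=D(H_j)=:E$ and $E^\times G=E^\times H$. Then for each homomorphism $\chi:H_j/H_{j+1}\to(k,+)$ there is a homomorphism $\psi:G_j/G_{j+1}\to(k,+)$ with
\[
\psi(\nu(eh))=\chi(h)\qquad(e\in D(H_{j+1})^\times,\ h\in H_j).
\]
\end{lemma}

\begin{proof}
The rule $\partial(eh)=\chi(h)eh$ defines a derivation of the crossed product of $D(H_{j+1})$ with $H_j/H_{j+1}$, and hence of $E$. It commutes with conjugation by $H$. Choose coset representatives $t$ for $H_j$ in $H$, including $1$, and put $\partial(at)=\partial(a)t$ for $a\in E$. This is a near-derivation of $T=EH=EG$. Indeed, if $tt'=nt''$ with $n\in H_j$, then $c(at,a't')=\chi(n)$. In particular, $c(a,b)=0$ when $a$ or $b$ lies in $E$.

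The nonzero elements of $D(H_{j+1})H$ are eigenvectors of $\partial$. Every element of $T$ is a quotient of two elements of $T$ that are finite sums of these eigenvectors.

Let $X$ be a finite generating set of $G$, and suppose $\nu(\ell(x))<1$ for some $x\in X$. Choose the least $m$ for which $z=\min_{x\in X}v_m(\ell(x))$ is less than $1$. Since $\ell(x)\in E$, we have $m>j$. By minimality $z\in G_{m-1}/G_m$, so $z$ is central. Lemma \ref{lem:initial}(iii), with $S=G$, $N=G_m$ and $N'=G_j$, produces a ruling of $D$, contrary to hypothesis. Hence $\nu(\ell(x))\ge1$ for all $x\in X$. Lemma \ref{lem:initial}(i), with $z=1$ and every $m\ge j$, now gives
\[
\nu(\ell(a))\ge1\qquad(0\ne a\in T).
\]

Put $\psi(a)=\tau(\ell(a))$. By \eqref{eq:cocycle}, $\psi(ab)=\psi(a)+\psi(b)$ whenever $a$ or $b$ lies in $E$. So $\psi$ is a homomorphism on $E^\times$. Applying it to $ga=(gag^{-1})g$ shows that this homomorphism is invariant under conjugation by $G$, so it vanishes on $G_{j+1}$.

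Write $a\in E^\times$ as $\lambda(1+\epsilon)\nu(a)$ with $\lambda\in k^\times$, $\epsilon\in E$ and $\nu(\epsilon)>1$. Then $\nu(\partial\epsilon)>1$, so $\psi(1+\epsilon)=0$ and $\psi(a)=\psi(\nu(a))$. For $a=eh$ we have $\psi(a)=\chi(h)$.
\end{proof}

\begin{theorem}\label{thm:nonruled}
Let $G,H\in\cN$ and let $\varphi:D(H)\to D(G)$ be an isomorphism. If $D(G)$ is not ruled, then $\alpha=\nu\circ\varphi|_H:H\to G$ is an isomorphism.
\end{theorem}

\begin{proof}
We prove by induction on $j$ that $\alpha$ induces an isomorphism $H/H_j\to G/G_j$, and that there is an isomorphism $\varphi_j:D(H)\to D(G)$ with
\[
\varphi_j(D(H_j))=D(G_j),\qquad\varphi_j(h)=\ini_j\varphi(h)\quad(h\in H).
\]
For $j=1$ take $\varphi_1=\varphi$. Given $\varphi_j$, use it to identify the two division rings. Then $\nu|_H=\alpha$, and Lemma \ref{lem:nopole} applies. It says that
\[
\alpha^*:\Hom(G_j/G_{j+1},k)\longrightarrow\Hom(H_j/H_{j+1},k)
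\]
is already surjective on the subspace of those $\psi$ that vanish on $\nu(D(H_{j+1})^\times)$. The hypotheses of the lemma are symmetric in $G$ and $H$, so the two spaces have equal dimension. Therefore $\alpha^*$ is bijective and that subspace is everything. It follows that $\alpha$ embeds $H/H_{j+1}$ in $G/G_{j+1}$ and that $\nu(D(H_{j+1})^\times)\subseteq G_{j+1}$.

Let $R'$ be the crossed product of $D(H_{j+1})$ with $H/H_{j+1}$. The valuation $v_{j+1}$ is constant on the nonzero elements of each component of $R'$, with different values on different components. So $\ini_{j+1}$, applied to each component separately, is an injective ring homomorphism $R'\to R^{(j+1)}$. Also, the initial form of a nonzero element of $R'$ is the initial form of one of its components.

A nonzero homogeneous element of $R^{(j+1)}$ is its own initial form and is a quotient of two elements of $R'$. It is therefore the image of a homogeneous element of $R'$. Thus $R'\to R^{(j+1)}$ is a graded isomorphism, and $\alpha$ maps $H$ onto $G/G_{j+1}$. The extension to rings of fractions is the required $\varphi_{j+1}$.

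Since $\bigcap H_j=1$, the map $\alpha$ is injective. For large $j$ we have $\varphi_j(h)\in k^\times\alpha(h)$ for all $h$ in a finite generating set of $H$. Then $D(G)=\varphi_j(D(H))\subseteq k((\alpha(H)))$, so $\alpha$ is surjective.
\end{proof}

\section{Thin Subgroups of Pro-\texorpdfstring{$p$}{p} Right-Angled Artin Groups}

This section contains the only special property of right-angled Artin groups that the proof needs. It is a relative form of their RFR$p$ property \cite{KS}.

Fix a prime $p$, and let a hat denote pro-$p$ completion. Let $P$ be a closed subgroup of a pro-$p$ group. A continuous homomorphism $P\to\Z_p$ is an \emph{extendable character} if it extends continuously to some open subgroup containing $P$. We call $P$ \emph{thin} if any two extendable characters are linearly dependent over $\Z_p$. Extendable characters pull back, so continuous homomorphisms of pro-$p$ groups send thin subgroups to thin subgroups.

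Let $A$ be a right-angled Artin group with finite vertex set $V$. It embeds in $\widehat A$, since it lies in $\cN$. For $v\in V$, let $A_v=\langle V\setminus\{v\}\rangle$ and let $r_v:\widehat A\to\widehat A_v$ be the retraction killing $v$. Let $\cE_v$ be the union of the conjugates of $\widehat A_v$ in $\widehat A$. It is compact, and $r_v$ kills no nontrivial element of it.

\begin{lemma}\label{lem:free}
If $P\le\widehat A$ is thin and $P\cap\cE_v=1$ for some $v$, then $P$ has an injective extendable character.
\end{lemma}

\begin{proof}
The group $A$ is an HNN extension of $A_v$. Let $\mathcal T$ be its Bass--Serre tree. An open subgroup $U\ge P$ is the pro-$p$ completion of $U\cap A$. Let $\widetilde U$ be the closed normal subgroup of $U$ generated by $U\cap\cE_v$. Since $\widehat A=UA$, every element of $U\cap\cE_v$ is conjugate in $U$ into the closure of some $U\cap aA_va^{-1}$ with $a\in A$. Hence $U/\widetilde U$ is the pro-$p$ completion of the fundamental group of the finite graph $(U\cap A)\backslash\mathcal T$. Its abelianization is a free $\Z_p$-module.

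Let $W$ be an open normal subgroup of $\widehat A$. By compactness there is an open $U\geq P$ with $U\le PW$ and $U\cap\cE_v\subseteq W$. An element of $P$ killed by all characters of $U$ then lies in $[P,P]W$. As $W$ is arbitrary, extendable characters separate the points of the abelianization $P/\overline{[P,P]}$. Since $P$ is thin, one of them embeds this abelianization in $\Z_p$. By the Frattini argument $P$ is procyclic, so it equals its abelianization.
\end{proof}

\begin{proposition}\label{prop:thin}
Every thin subgroup $P\le\widehat A$ has an injective extendable character.
\end{proposition}

\begin{proof}
We may assume $V\ne\varnothing$. By Lemma \ref{lem:free} it suffices to find $v$ with $P\cap\cE_v=1$, and we do this by induction on $|V|$. Choose $u\in V$. If $r_u(P)=1$, take $v=u$.

Otherwise, induction applied to $A_u$ gives $v\ne u$ with $r_u(P)\cap r_u(\cE_v)=1$. Suppose $1\ne e\in P\cap\cE_v$. Then $r_u(e)=1$ and $r_v(e)\ne1$. By induction, $r_u(P)$ and $r_v(P)$ have injective extendable characters $\chi$ and $\chi'$. The character $\chi r_u$ of $P$ is nonzero and kills $e$, while $\chi'r_v$ does not kill $e$. They are therefore independent, a contradiction.
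\end{proof}

\section{Degeneration of a Ruling along a Tower of Subgroups}\label{sec:tower}

Throughout this section, $G$ is finitely generated and residually right-angled, $X$ is a finite symmetric generating set, and $\partial_0$ is a ruling of $D(G)$. We take successive initial forms of $\partial_0$ until no denominators remain.

\begin{theorem}\label{thm:root}
There are a finite-index subgroup $L\le G$, an element $g\in L$, and a derivation $\delta$ of $k[L]$ with $\delta(g)=1$.
\end{theorem}

We first construct finite-index subgroups $L_i$, rulings $\partial_i$ of $D(L_i)$, and functions $f_i:G\to D(L_i)$. Writing $\ell_i(a)=\partial_i(a)a^{-1}$, we require:
\begin{enumerate}
\item[(a)] $f_i(ly)=\ell_i(l)+lf_i(y)l^{-1}$ for $l\in L_i$ and $y\in G$;
\item[(b)] each $f_i(y)$ equals $\ell_i(u)$ for some $u\in D(L_i)^\times$.
\end{enumerate}
Start with $L_0=G$ and $f_0=\ell_0|_G$. Given stage $i$, let $\Gamma_i=L_i/N_i$ be the largest torsion-free abelian quotient of $L_i$, and order it arbitrarily. Let $z_i\in\Gamma_i$ be the least value of $v(\ell_i(l))$ on a finite generating set of $L_i$. Lemma \ref{lem:initial} gives a homogeneous ruling $\bar\partial_i$ of degree $z_i$. Together with (b), it shows that $v(f_i(y))\ge z_i$ for all $y$. Define
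\[
L_{i+1}/N_i=\langle z_i\rangle\Gamma_i^p,\qquad
\partial_{i+1}=\bar\partial_i|_{D(L_{i+1})},\qquad
f_{i+1}(y)=f_i(y)_{z_i}.
\]
By Lemma \ref{lem:restrict}, $\partial_{i+1}$ is a ruling. Property (a) persists on taking $z_i$-components. Property (b) persists by \eqref{eq:log} and the last assertion of Lemma \ref{lem:restrict}.

Note that $N_{i+1}\le N_i\le L_{i+1}$. Moreover, $z_{i+1}$ maps to $z_i$ under $\Gamma_{i+1}\to\Gamma_i$, because for $l\in L_{i+1}$ the element $\ell_{i+1}(l)$ is $\Gamma_i$-homogeneous of degree $z_i$.

The cosets $L_iy$ form a locally finite rooted tree under inclusion. A \emph{branch} is a sequence $(y_i)$ in $G$ with $L_iy_{i+1}=L_iy_i$ for all $i$.

\begin{lemma}\label{lem:separate}
For every branch, the subgroups $S_i=y_i^{-1}N_iy_i$ have trivial intersection.
\end{lemma}

\begin{proof}
Each $L_{i+1}$ is normal of $p$-power index in $L_i$, so the $\widehat L_i$ are open subgroups of $\widehat G$. Let $P=\bigcap\widehat L_i$. By compactness, an extendable character of $P$ extends to $\widehat L_i$ for all large $i$, and so factors through $\Gamma_i\otimes\Z_p$. Since $z_{i+1}$ maps to $z_i$, induction on $n$ shows that the image of $L_{i+n}$ in $\Gamma_i$ lies in $\langle z_i\rangle\Gamma_i^{p^n}$. Hence the image of $P$ in $\Gamma_i\otimes\Z_p$ lies in the closed subgroup generated by $z_i$. Thus $P$ is thin.

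Let $a\in\bigcap S_i$, and let $y\in\widehat G$ be a cluster point of $(y_i)$. Then $y\in\widehat L_iy_i$ for all $i$, so $yay^{-1}$ is conjugate in $\widehat L_i$ to an element of $N_i$. It therefore lies in $P$ and is killed by every extendable character. Let $\rho$ be a homomorphism from $G$ to a finitely generated right-angled Artin group. Proposition \ref{prop:thin}, applied to $\widehat\rho(P)$, gives $\rho(a)=1$. As $\rho$ is arbitrary, $a=1$.
\end{proof}

For $y,g\in G$ put
\[
c_i(y,g)=y^{-1}\bigl(f_i(yg)-f_i(y)\bigr)y .
\]
By (a), this depends only on $L_iy$ and $g$. By construction, $c_{i+1}(y,g)$ is either zero or the initial form of $c_i(y,g)$ for the ordered group $y^{-1}L_iy/y^{-1}N_iy$.

\begin{lemma}\label{lem:stable}
For every branch and every $g\in G$, the sequence $b_i=c_i(y_i,g)$ is eventually constant and equal to a monomial.
\end{lemma}

\begin{proof}
We may assume no $b_i$ is zero. Put $M_i=y_i^{-1}L_iy_i$. Then $b_{i+1}$ is the initial form of $b_i$ for $M_i/S_i$. So $b_{i+1}=e_im_i$ with $e_i\in D(S_i)$ and $m_i\in M_{i+1}$. The next term is $b_{i+2}=\ini(e_i)m_i$, where the initial form is taken for the ordered subgroup $S_i/S_{i+1}$ of $M_{i+1}/S_{i+1}$. Hence $\ini(e_i)\in e_{i+1}S_i$.

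By Corollary \ref{cor:dcc}, the sequence $(b_i)$ is eventually constant. Its final value is supported on a single coset of each $S_i$, so it is a monomial by Lemma \ref{lem:separate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
If $c_i(y,x)$ is a monomial, so is $c_{i+1}(y,x)$. By Lemma \ref{lem:stable} and K\"onig's lemma, for all large $i$ every $c_i(y,x)$ with $y\in G$ and $x\in X$ is a monomial. Summing along paths in the Cayley graph, we get
\begin{equation}\label{eq:poly}
f_i(y')-f_i(y)\in k[G]\cap D(L_i)=k[L_i]\qquad(y,y'\in G,\ i\text{ large}).
\end{equation}

Given $i$ and $y$, choose $u$ as in (b), and let $\delta_{i,y}$ be the ruling $a\mapsto u\,\partial_i(u^{-1}au)\,u^{-1}$ of $D(L_i)$. It equals $\partial_i-[f_i(y),\cdot]$, so (a) gives
\begin{equation}\label{eq:delta}
\delta_{i,y}(l)\,l^{-1}=f_i(ly)-f_i(y)\qquad(l\in L_i).
\end{equation}
As $\delta_{i,y}\ne0$, the function $f_i$ is not constant. So at each level some $c_i(y,x)$ with $x\in X$ is nonzero. By K\"onig's lemma there are a branch $(y_i)$ and an $x\in X$ with $c_i(y_i,x)\ne0$ for all $i$. By Lemma \ref{lem:stable}, $c_i(y_i,x)=\lambda\xi$ for all large $i$, with $\lambda\in k^\times$ and $\xi\in G$.

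Put $l_i=y_i\xi y_i^{-1}$. For large $i$, the element $\lambda l_i$ is a difference of two values of $f_i$. Hence $l_i\in L_i$, and by (b) and Lemma \ref{lem:ruling} its degree with respect to $\partial_i$ is negative. No conjugate of $l_i$ in $D(L_i)$ is then killed by $\partial_i$, so $\delta_{i,y_i}(l_i)\ne0$. By \eqref{eq:delta} this says that $c_i(y_i,\xi)\ne0$.

Applying Lemma \ref{lem:stable} again, we get $c_i(y_i,\xi)=\lambda'\xi'\ne0$ for all large $i$. All values of $f_{i+1}$ have the same $\Gamma_i$-degree, so $\xi'\xi^{-1}\in S_i$ for all large $i$. Thus $\xi'=\xi$ by Lemma \ref{lem:separate}.

Fix a large $i$. Equation \eqref{eq:delta} now reads $\delta_{i,y_i}(l_i)=\lambda'l_i^2$, so $\delta_{i,y_i}(l_i^{-1})=-\lambda'$. By \eqref{eq:poly} and \eqref{eq:delta}, $\delta_{i,y_i}$ preserves $k[L_i]$. Take $L=L_i$, $g=l_i^{-1}$ and $\delta=-\delta_{i,y_i}/\lambda'$.
\end{proof}

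\begin{corollary}\label{cor:root}
The group $G$ has a subgroup $C\times\Z$ such that the Schreier graph of $C\backslash G$ has more than one end.
\end{corollary}

\begin{proof}
Take $L$, $g$ and $\delta$ from Theorem \ref{thm:root}, and let $Z$ be the centralizer of $g$ in $L$. For $l\in L$, let $\kappa(l)$ be the coefficient of $g^{-1}$ in $\delta(l)l^{-1}$. Then $\kappa(g)=1$, and $\kappa(zl)=\kappa(z)+\kappa(l)$ for $z\in Z$.

For $x$ in a finite generating set of $L$, the difference $\kappa(lx)-\kappa(l)$ is the coefficient of $l^{-1}g^{-1}l$ in $\delta(x)x^{-1}\in k[L]$. So $\kappa$ changes along only finitely many $Z$-orbits of edges of the Cayley graph, and its values generate a finitely generated subgroup of $k$. Composing with a homomorphism from this subgroup to $\Z$, we may assume that $\kappa$ has integer values and $\kappa(g)>0$.

Let $C=\ker(\kappa|_Z)$, so that $\langle C,g\rangle\cong C\times\Z$. The function $\kappa$ descends to $C\backslash L$, where the infinite cyclic group $Z/C$ shifts its values. Hence only finitely many edges join the infinite sets $\{\kappa>0\}$ and $\{\kappa\le0\}$, and $C\backslash L$ has more than one end. Since $L$ has finite index, $C\backslash G$ is quasi-isometric to $C\backslash L$.
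\end{proof}

\section{Free Product Decompositions}\label{sec:kurosh}

A group in $\cN$ is torsion-free. By the theorems of Grushko and Stallings \cite{Stallings}, it is a free product of finitely many one-ended groups and infinite cyclic groups. We fix such a decomposition for each group, and recover it from the derivations of $D$ into the bimodule $M=D\otimes_kD$, where $a(x\otimes y)b=ax\otimes yb$.

\begin{theorem}\label{thm:kurosh}
Let $G,H\in\cN$ with $D=D(G)=D(H)$. There is a bijection $A\mapsto B$ from the one-ended factors of $H$ to those of $G$ such that $D(A)$ and $D(B)$ are conjugate in $D$. The numbers of cyclic factors are equal.
\end{theorem}

The next four lemmas are stated for $G$ and apply equally to $H$.

\begin{lemma}\label{lem:coarse}
Let $1\ne B\le G$. A finite-dimensional right $D$-subspace of $M$ that is stable under left multiplication by $B$ is zero. In particular, no nonzero element of $M$ commutes with $B$.
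\end{lemma}

\begin{proof}
The subspace lies in $W\otimes D$ for a least finite-dimensional $k$-subspace $W\subseteq D$, and $BW=W$. If $0\ne w\in W$, then $Bw$ is an infinite linearly independent subset of $W$. Hence $W=0$.
\end{proof}

\begin{lemma}\label{lem:inner}
If $B\le G$ is finitely generated and one-ended, then every derivation $d:k[B]\to M$ equals $[\cdot,\xi]$ for a unique $\xi\in M$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the space of functions $G\times G\to k$ whose support meets each set $\{(g,h):hg=w\}$ in a finite set. Taking coefficients embeds $M$ in $\mathcal M$, because supports of series are well ordered. Conjugation by $b$ on $M$ corresponds to $(g,h)\mapsto(bg,hb^{-1})$. Under this action $\mathcal M$ is a direct product of free $k[B]$-modules. Since $B$ is finitely generated and one-ended, $H^1(B,-)$ vanishes on free modules and hence on $\mathcal M$. So there is $\xi\in\mathcal M$ with $d(b)b^{-1}=b\xi b^{-1}-\xi$ for all $b\in B$. We must show that $\xi\in M$.

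Fix $1\ne b\in B$ and let $\theta(\eta)=b\eta b^{-1}-\eta$. This map is injective on $\mathcal M$, and each function in its image has sum zero over every $\langle b\rangle$-orbit. The map $x\otimes y\mapsto y\otimes x$ identifies $M/\theta M$ with $D\otimes_{k[b^{\pm1}]}D=D\otimes_{k(b)}D$. So the element $\theta\xi\in M$ is congruent modulo $\theta M$ to a sum $\sum x_i\otimes y_i$ in which the $y_i$ are right linearly independent over $k(b)$. Write $x_i(g)$ for the coefficient of $g$ in $x_i$. The vanishing of the orbit sums says that
\[
\sum_iy_i\Bigl(\sum_{n\in\Z}x_i(b^ng)\,b^n\Bigr)=0\qquad(g\in G).
\]
By Lemma \ref{lem:disjoint}, every $x_i$ is zero. Hence $\theta\xi\in\theta M$, and $\xi\in M$. Uniqueness follows from Lemma \ref{lem:coarse}.
\end{proof}

The next construction uses the operator of Connes, as in \cite{DR}.

\begin{lemma}\label{lem:connes}
Let $G=F*F'$. There is a derivation $d_F:D\to M$ that vanishes on $F'$ and equals $[\cdot,1\otimes1]$ on $F$. If $F=\langle x\rangle$ is infinite cyclic, there is also a derivation $D\to M$ that vanishes on $F'$ and sends $x$ to $-x\otimes1$.
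\end{lemma}

\begin{proof}
Let $D$ act on $K$ by left multiplication. Sending $a\otimes b$ to the operator $y\mapsto a\,\tau(by)$ embeds $M$ in $\End_k(K)$ as a sub-bimodule. Under this embedding $g\otimes g^{-1}$ is the coordinate projection onto $kg$.

For $Y\subseteq G$, let $P_Y$ be the projection onto the series supported in $Y$. Then $[g,P_Y]=(P_{gY}-P_Y)g$. If $gY$ and $Y$ differ by a finite set for all $g$, then $\{a\in D:[a,P_Y]\in M\}$ is a division ring containing $k[G]$. So $[\cdot,P_Y]$ is a derivation $D\to M$.

For $d_F$, let $Y$ consist of $1$ and the reduced words ending in a letter of $F'$. This set is $F'$-invariant, and $gY=(Y\setminus\{1\})\cup\{g\}$ for $1\ne g\in F$. For the second derivation, let $Y$ consist of the reduced words ending in a positive power of $x$. This set is $F'$-invariant, and $xY=Y\setminus\{x\}$.
\end{proof}

Let $q_F:M\to D\otimes_{D(F)}D$ be the quotient map. The derivation $q_Fd_F$ vanishes on $G$, so $q_Fd_F=0$. The multiplication map $\mu:M\to D$ factors through $q_F$, so also $\mu d_F=0$.

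For subgroups $A$ and $F$, each contained in $G$ or in $H$, an \emph{$(A,F)$-space} is a nonzero finite-dimensional right $D(F)$-subspace $V\subseteq D$ with $AV=V$. The elements $a\in D$ with $aV\subseteq V$ form a division ring, so $D(A)V=V$.

\begin{lemma}\label{lem:malnormal}
Let $B$ and $F$ be factors in the decomposition of $G$, and let $U$ be a $(B,F)$-space. Then $B=F$ and $U=D(F)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coarse}, every left $k[B]$-linear and right $D(F)$-linear map $U\to M$ is zero. If $B\ne F$, then $u\mapsto u\otimes1-d_F(u)$ is such a map. Applying $\mu$ gives $U=0$, a contradiction. So $B=F$, and $u\mapsto[u,1\otimes1]-d_F(u)$ is such a map. Applying $q_F$ gives $u\otimes1=1\otimes u$ in $D\otimes_{D(F)}D$, which forces $u\in D(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kurosh}]
Let $A$ be a one-ended factor of $H$, and let $F$ range over all factors of $G$. By Lemma \ref{lem:inner} applied to $H$, we have $d_F=[\cdot,\xi_F]$ on $A$ for some $\xi_F\in M$. Since $\sum d_F=[\cdot,1\otimes1]$, uniqueness gives $\sum\xi_F=1\otimes1$. Hence $\mu(\xi_B)\ne0$ for some factor $B$.

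The tensor $q_B(\xi_B)$ is nonzero, and it commutes with $A$ because $q_Bd_B=0$. The least right $D(B)$-subspace $V$ with $q_B(\xi_B)\in V\otimes_{D(B)}D$ is therefore an $(A,B)$-space. If $B$ were cyclic, the action on $V$ would embed $k[A]$ in a matrix algebra over $k(x)$. Finitely generated subalgebras of such an algebra have at most linear growth, which is impossible for the group algebra of a one-ended group. So $B$ is one-ended.

By symmetry there is a $(B,A')$-space $W$ for some factor $A'$ of $H$. The additive span $VW$ is an $(A,A')$-space, so $A'=A$ and $VW=D(A)$ by Lemma \ref{lem:malnormal}. Likewise $WV=D(B)$. For nonzero $v\in V$ and $w\in W$ we get
\[
vD(B)v^{-1}=vD(B)w\,(vw)^{-1}\subseteq D(A),\qquad
v^{-1}D(A)v=(wv)^{-1}\,wD(A)v\subseteq D(B).
\]
Thus $D(A)$ and $D(B)$ are conjugate. By Lemma \ref{lem:malnormal}, distinct factors of one group have non-conjugate division rings. Together with symmetry, this shows that $A\mapsto B$ is a bijection.

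Finally, let $\Lambda\cong D^{\mathrm{op}}\otimes_kD$ be the ring of bimodule endomorphisms of $M$. Then $M$ is a free $\Lambda$-module of rank one. A derivation $D\to M$ is determined by one element of $M$ for each factor of $G$: the element $\xi$ of Lemma \ref{lem:inner} for a one-ended factor, and the value on a generator for a cyclic one. All choices occur, as we see by composing the derivations of Lemma \ref{lem:connes} with elements of $\Lambda$. So the derivations $D\to M$ form a free $\Lambda$-module whose rank is the total number of factors of $G$, and equally that of $H$. This rank is well defined, because $\tau\otimes\tau$ is a trace $\Lambda\to k$ sending $1$ to $1$ and $k$ has characteristic zero. The numbers of cyclic factors therefore agree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now assemble the results of Sections 3, 5, 7 and 8.

By Proposition \ref{prop:H}, $H\in\cN$. By Hughes' theorem the given Linnell division ring of $k[H]$ is $D_k(H)$, so we may identify $D(H)$ with $D(G)$. Theorem \ref{thm:kurosh} gives decompositions
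\[
G=B_1*\dots*B_n*F_r,\qquad H=A_1*\dots*A_n*F_r,
\]
where $F_r$ is free of rank $r$, the $A_i$ and $B_i$ are one-ended, and $D(A_i)\cong D(B_i)$.

Each $B_i$ is finitely generated and residually right-angled. Suppose $D(B_i)$ were ruled. Corollary \ref{cor:root} would give a subgroup $C\times\Z\le B_i$ such that $C\backslash B_i$ has more than one end. As $G$ is torsion-free and contains no $\Z^2$, we would have $C=1$, contradicting one-endedness. So $D(B_i)$ is not ruled, and $A_i\cong B_i$ by Theorem \ref{thm:nonruled}. Hence $H\cong G$. \qed

\section{Extensions to Groups with Higher-Rank Abelian Subgroups}\label{sec:ext}

The absence of $\Z^2$ was used only to exclude rulings. We give a second criterion for this, which does not involve right-angled Artin groups, and state the general result.

\begin{proposition}\label{prop:commutator}
If $G\in\cN$ has trivial center and $[G,G]$ is finitely generated, then $D(G)$ is not ruled.
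\end{proposition}

\begin{proof}
Suppose $\partial_1$ is a ruling. We construct rulings $\partial_j$ of $D(G)$ that are homogeneous on $R^{(j)}$ of central degree $z_j\in G/G_j$. Write $\ell_j(a)=\partial_j(a)a^{-1}$.

Given $\partial_j$, choose $t\in G$ representing $z_j$. Let $C$ be the kernel of the homomorphism $G\to G_j/G_{j+1}$, $g\mapsto[g,t]$. Then $C/G_{j+1}$ is the centralizer of every lift of $z_j$ to $G/G_{j+1}$. The group $C$ contains $G_j$, $t$ and $[G,G]$. So it is finitely generated, and $\partial_j$ restricts to a ruling of $D(C)$ by Lemma \ref{lem:restrict}.

Let $z_{j+1}$ be the least value of $v_{j+1}\circ\ell_j$ on a finite generating set of $C$. It is a lift of $z_j$. By Lemma \ref{lem:initial}(i), it is the least value of $v_{j+1}\circ\ell_j$ on all of $D(C)^\times$.

For $g\in G$, write $g=w'w_0$ with $w'\in D(C)$ and $\partial_jw_0=0$, by Lemma \ref{lem:restrict}. Conjugation by $w_0$ preserves $D(C)$ and commutes with $\ell_j$. So $v_{j+1}(w_0)$ centralizes $z_{j+1}$, and it follows that $g\in C$. Thus $C=G$, the element $z_{j+1}$ is central, and Lemma \ref{lem:initial} gives $\partial_{j+1}=\bar\partial_j$.

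By \eqref{eq:log}, for $x\in G$ the element $\ell_{j+1}(x)$ is either $0$ or $\ini_{j+1}\ell_j(x)$. For some $x$ in a finite generating set of $G$ it is never $0$. Then $\ell_j(x)=\ini_j\ell_1(x)$ is a fixed nonzero monomial $\lambda\xi$ for all large $j$. Since $\xi G_j=z_j$ is central for all large $j$, the element $\xi$ is central in $G$, so $\xi=1$. This contradicts the bound $\deg\ell_j(x)\le-1$ of Lemma \ref{lem:ruling}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $G\in\cN$. Suppose that $G$ itself, or else each of its one-ended free factors, satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] it is residually right-angled and has no subgroup $C\times\Z$ for which the Schreier graph of $C$ has more than one end;
\item[(ii)] it has trivial center and finitely generated commutator subgroup.
\end{enumerate}
If $H$ is any group such that a Linnell division ring of $k[H]$ is $k$-isomorphic to $D_k(G)$, then $H\cong G$.
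\end{theorem}

\begin{proof}
Either condition excludes rulings, by Corollary \ref{cor:root} or Proposition \ref{prop:commutator}. If $G$ itself satisfies one of them, apply Proposition \ref{prop:H} and Theorem \ref{thm:nonruled}. Otherwise argue as in Section \ref{sec:proof}.
\end{proof}

\begin{corollary}
The conclusion of Theorem \ref{thm:general} holds for the Torelli group of a closed orientable surface of genus at least $4$, and for $\mathrm{IA}_n\le\mathrm{Aut}(F_n)$ with $n\ge4$.
\end{corollary}

\begin{proof}
These groups have trivial center and are residually torsion-free nilpotent \cite{Andreadakis,BL,Hain}. They and their commutator subgroups are finitely generated \cite{EH,CEP}.
\end{proof}

\section{Concluding Remarks and Future Directions}

Theorems \ref{thm:A} and \ref{thm:C} reduce the reconstruction problem in $\cN$ to one-ended groups with ruled division rings, and Theorem \ref{thm:B} shows that no hyperbolic special group is of this kind. We have not solved the problem for all of $\cN$. The following questions remain.

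\begin{enumerate}
\item \textbf{The ruled case:} One-ended right-angled Artin groups have ruled division rings, so our theorems do not apply to them. One would like to correct an isomorphism by substitutions such as $x\mapsto x+1$ until its lowest-term map becomes injective.
\item \textbf{Virtually special groups:} Does Theorem \ref{thm:main} hold for every torsion-free cubulated hyperbolic group, without passing to a finite-index subgroup? Such a group need not be orderable, and then there is no lowest-term map to start from.
\item \textbf{Positive characteristic:} Characteristic zero enters through the structure of rulings in Lemma \ref{lem:ruling}, through the additive characters in Section 5, and in several auxiliary steps. Iterative higher derivations are the natural candidates to replace derivations.
\end{enumerate}

\end{document}
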